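\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Explicit coproduct formula\\ for quantum groups of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B37; Secondary 16T05.}
\keywords{Quantum group, Coproduct, PBW basis, Convex order.}

\begin{abstract}
We prove a formula for the coproduct of Lusztig's root vectors that holds for every simple Lie algebra and every convex order. It is a sum over chains of roots with explicit coefficients. In every type we also construct PBW generators that span a left coideal, and we expand their coproduct in a PBW basis. The known formulas for the infinite series and for $G_2$ are particular cases of the latter expansion.
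\end{abstract}
\maketitle

\section{Introduction}

This paper computes the coproduct of the PBW generators of $U_q(\mathfrak g)$ for an arbitrary simple Lie algebra $\mathfrak g$ and an arbitrary convex order $\prec$ on its positive roots. Let $X_\gamma$ be Lusztig's root vectors, normalized as in Section 2. Fix a positive root $\beta$, and put $\widehat X_\gamma=X_\gamma\otimes1$ if $\gamma\prec\beta$ and $\widehat X_\gamma=K_\gamma\otimes X_\gamma$ if $\gamma\succ\beta$. Our first result (Theorem \ref{main}) is
\begin{equation}\label{i1}
c\,\bigl(\Delta(X_\beta)-X_\beta\otimes1-K_\beta\otimes X_\beta\bigr)
=\sum_{\Gamma}\tau(\Gamma)\,\widehat X_{\gamma_r}\cdots\widehat X_{\gamma_1}.
\end{equation}
Here $\Gamma=(\gamma_1,\ldots,\gamma_r)$ runs through the decompositions of $\beta$ into positive roots whose partial sums are roots and which obey a local rule: the sequence descends, in a cyclic shift of $\prec$, where the partial sum precedes $\beta$, and ascends elsewhere. The scalar $c$ is a $q$-analog of a coordinate of $\beta$, and it can be made equal to $1$. Up to sign, $\tau(\Gamma)$ is the same coordinate of $\gamma_1$ multiplied by explicit $q$-integers and a power of $q^{1/2}$.

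Our second result (Theorem \ref{lin}) provides, in every type, explicit PBW generators $u_\beta$ for which each right tensor factor is $1$ or a single generator:
\begin{equation}\label{i2}
\Delta(u_\beta)=u_\beta\otimes1+K_\beta\otimes u_\beta+\sum_{\mu}u(\beta,\mu)K_\mu\otimes u_\mu .
\end{equation}
The left factors $u(\beta,\mu)$ are given in the PBW basis, and their coefficients are products. Both formulas extend to multiparameter quantizations over any field. In the appropriate integral form no value of $q$ is excluded (Theorem \ref{par}).

Formulas of the shape (\ref{i2}) were found by V.K.~Kharchenko and A.V.~Lara Sagah\'on \cite{KA} for $A_n$, by Kharchenko for $B_n$ \cite{Kh11} and for $C_n$, $D_n$ \cite{Kh15}, and by Kharchenko and C.~Vay \cite{KV} for $G_2$. U.~Kr\"ahmer \cite{Kra} related root vectors of the classical types to $L$-functionals. B.~Leclerc \cite[Section 8]{Lec} described root vectors in the shuffle algebra for the types other than $F_4$, $G_2$. Each of these works uses a special order.

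For a general order, S.Z.~Levendorskii and Ya.S.~Soibelman \cite{LS90}, and later I.~Heckenberger and H.-J.~Schneider \cite{HS}, located the tensor factors in certain subalgebras. Recently A.~Carotenuto, C.~Hohlweg and P.~Papi \cite[Section 8.5]{CHP} wrote the coproduct in terms of the structure constants of the PBW basis. They also classified the orders whose root vectors span a one-sided coideal: these come from chains of cominuscule nodes, and there are none in types $G_2$, $F_4$, $E_8$. Formula (\ref{i1}) covers all orders and contains no undetermined constants. Formula (\ref{i2}) shows that in the three types just named the coideal property is recovered by changing one generator (Proposition \ref{one}). For $G_2$ this was done in \cite{KV}.

The two tensor factors of a term of (\ref{i1}) are words in the root vectors, and these words need not be ordered. We do not give a closed form for the reordered coefficients for a general order. An example in type $D_4$ (Remark 2) shows that they are not always products of $q$-integers.

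The proofs combine known ideas. The canonical tensor of $U_q(\mathfrak g)$ has a matrix coproduct, as in \cite{FRT}, and it factors along the convex order. We extract the factor that belongs to $\beta$ by a Gauss decomposition, in the spirit of J.~Ding and I.~Frenkel \cite{DF}. This decomposition is solved by an alternating sum of the kind used by M.~Reineke \cite{Rei} for the Harder--Narasimhan recursion. We then evaluate the sum on Lusztig's adjoint module \cite{Lus17}, where all root vectors act by explicit matrices (Proposition \ref{act}), and carry out the cancellations. Only the positive Borel subalgebra is treated, the negative one being symmetric.

\section{Preliminaries}

\subsection{Root vectors}
Let $\Phi$ be an irreducible root system with simple roots $\alpha_1,\ldots,\alpha_n$ and highest root $\theta$. Short roots have square length $2$. Put $d_\gamma=(\gamma,\gamma)/2$ and $a_{ij}=(\alpha_i,\alpha_j)/d_i$; a subscript $i$ stands for $\alpha_i$. We write $\mu\le\nu$ if $\nu-\mu$ is a sum of simple roots or zero. Let $v$ be an indeterminate, $\mathcal A=\mathbb Z[v,v^{-1}]$, $v_\gamma=v^{d_\gamma}$, and
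$$
[m]_\gamma=\frac{v_\gamma^m-v_\gamma^{-m}}{v_\gamma-v_\gamma^{-1}},\qquad
\{m\}_\gamma=v_\gamma^{m-1}[m]_\gamma=1+v_\gamma^2+\cdots+v_\gamma^{2m-2}.
$$

We use the quantum group $U$ over $\mathbb Q(v)$ and the automorphisms $T_i$ in the conventions of \cite{Jan}. In particular,
$$
K_\nu E_i=v^{(\nu,\alpha_i)}E_iK_\nu,\qquad \Delta(E_i)=E_i\otimes1+K_i\otimes E_i .
$$
In the notation of \cite{Kh15} this means $g_i=K_i$, $p_{ij}=v^{-(\alpha_i,\alpha_j)}$, $q=v^{-2}$. Let $H$ be the Hopf subalgebra generated by $U^+$ and the $K_\nu$.

Fix a reduced decomposition $s_{i_1}\cdots s_{i_L}$ of the longest element of the Weyl group. Put $w_j=s_{i_1}\cdots s_{i_j}$ and $\beta_j=w_{j-1}\alpha_{i_j}$. Then $\beta_1\prec\cdots\prec\beta_L$ is a convex order on $\Phi^+$, and every convex order arises in this way. The root vectors are
$$
F_{\beta_j}=T_{i_1}\cdots T_{i_{j-1}}(F_{i_j}),\qquad
X_{\beta_j}=(v_{\beta_j}^{-1}-v_{\beta_j})\,T_{i_1}\cdots T_{i_{j-1}}(E_{i_j}).
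$$

Let $h_j(\nu)$ be the sum of the coordinates of $w_{j-1}^{-1}\nu$ at the simple roots other than $\alpha_{i_j}$. For $\gamma\in\Phi^+$, the root $w_{j-1}^{-1}\gamma$ is negative exactly when $\gamma\prec\beta_j$, and it equals $\pm\alpha_{i_j}$ only when $\gamma=\beta_j$. Hence the linear form $h_j$ satisfies
\begin{equation}\label{sep}
h_j(\gamma)<0\ \hbox{ if }\gamma\prec\beta_j,\qquad h_j(\beta_j)=0,\qquad h_j(\gamma)>0\ \hbox{ if }\gamma\succ\beta_j .
\end{equation}

\subsection{PBW basis}
A monomial $X^{\mathbf a}=X_{\beta_L}^{a_L}\cdots X_{\beta_1}^{a_1}$ is called \emph{ordered}, and $F^{\mathbf a}$ is defined likewise. A family indexed by $\Phi^+$ is a \emph{set of PBW generators} if the ordered monomials in it form a basis of $U^+$. We need three standard facts.

(P1) \cite[6.12, 8.24, 8.29, 8.30]{Jan}. The $X^{\mathbf a}$ and the $F^{\mathbf a}$ are bases of $U^+$ and $U^-$. The Hopf pairing $U^-\times U^+\to\mathbb Q(v)$ satisfies
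$$
(F^{\mathbf a},X^{\mathbf b})=\delta_{\mathbf a\mathbf b}\prod_j\{a_j\}_{\beta_j}!,\qquad
(yy',x)=\sum(y,x')(y',x''),
$$
where $\Delta(x)=\sum x'K_{\deg x''}\otimes x''$.

(P2) \cite{LS91}. If $\gamma\prec\delta$, then $X_\gamma X_\delta-v^{(\gamma,\delta)}X_\delta X_\gamma$ is a linear combination of ordered monomials in the $X_\rho$ with $\gamma\prec\rho\prec\delta$. Consequently the ordered monomials in the roots of any interval span a subalgebra.

(P3) \cite{Lus90}. The ordered monomials in the divided powers $F_\gamma^a/[a]_\gamma!$ are an $\mathcal A$-basis of Lusztig's form $U^-_{\mathcal A}$. By (P1), the $\mathcal A$-span $A$ of the $X^{\mathbf a}$ is the dual lattice. Therefore $A$ is closed under the product and under the map $x\mapsto\sum x'\otimes x''$.

\subsection{The canonical tensor}
By (P1), the canonical tensor $\sum y_s\otimes x_s$ of the pairing is
\begin{equation}\label{th}
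\Theta=\Theta_{\beta_L}\cdots\Theta_{\beta_1},\qquad
\Theta_\gamma=\sum_{m\ge0}\frac{F_\gamma^m\otimes X_\gamma^m}{\{m\}_\gamma!}.
\end{equation}
There are three algebra maps $U^+\to H\otimes H$, given on homogeneous elements by $x^{(1)}=x\otimes1$, $x^{(2)}=K_{\deg x}\otimes x$, and $x^\Delta=\Delta(x)$. Applying them to the second factor of $\Theta$, we get elements of the complete graded algebra
$$
R=\prod_{\nu\geq 0}U^-_{-\nu}\otimes H\otimes H .
$$
The \emph{degree} in $R$ is the index $\nu$. By (P1), $\Delta(x)=\sum_{s,t}(y_sy_t,x)\,x_s^{(1)}x_t^{(2)}$. This is the identity
\begin{equation}\label{frt}
\Theta^\Delta=\Theta^{(1)}\Theta^{(2)}.
\end{equation}

\subsection{The adjoint module}
For $\delta\in\Phi^+$ and $\mu\in\Phi$, let $\mu-b\delta,\ldots,\mu+a\delta$ be the $\delta$-string through $\mu$ in $\Phi\cup\{0\}$. We write $a=a_\delta(\mu)$ and $b=b_\delta(\mu)$.

By \cite[Theorem 0.6]{Lus17}, the simple module $V$ of highest weight $\theta$ has a basis of vectors $e_\mu$ of weight $-\mu$, $\mu\in\Phi$, and vectors $t_1,\ldots,t_n$ of weight $0$, such that
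\begin{equation}\label{adj}
\begin{gathered}
F_ie_\mu=[b_i(\mu)+1]_i\,e_{\mu+\alpha_i}\quad\hbox{if }\mu+\alpha_i\in\Phi,\\
F_ie_{-\alpha_i}=t_i,\qquad F_lt_i=[\,|a_{il}|\,]_i\,e_{\alpha_l}.
\end{gathered}
\end{equation}
The $T_i$ act on $V$ so that $T_i(yx)=T_i(y)T_i(x)$ for $y\in U$, $x\in V$. If $x\in V$ is a weight vector with $E_ix=0$ and $K_ix=v_i^{a+b}x$, then
\begin{equation}\label{rk1}
T_i\bigl(F_i^{(b)}x\bigr)=(-1)^av_i^{a(b+1)}F_i^{(a)}x,\qquad F_i^{(m)}=F_i^m/[m]_i!;
\end{equation}
see \cite[8.3, 8.6, 8.13]{Jan}.

\section{Structure constants}

\begin{definition}
For $\gamma\in\Phi^+$ and $\mu\in\Phi$, put
$$
\eta_\gamma(\mu)=\prod_{\delta\prec\gamma}(-1)^{b_\delta(\mu)}\,v_\delta^{\,b_\delta(\mu)(a_\delta(\mu)+1)} .
$$
If $\mu+\gamma\in\Phi$, put
\begin{equation}\label{N}
N(\gamma,\mu)=[b_\gamma(\mu)+1]_\gamma\,\frac{\eta_\gamma(\mu+\gamma)}{\eta_\gamma(\mu)} .
\end{equation}
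Define operators $S_i$ and vectors $c_\gamma$ of the free module $\bigoplus_l\mathcal A\alpha_l$ by
\begin{equation}\label{c}
S_i\alpha_l=\alpha_l-v_i^{-1}[\,|a_{il}|\,]_i\,\alpha_i,\qquad
c_{\beta_j}=\eta_{\beta_j}(\beta_j)\,S_{i_1}\cdots S_{i_{j-1}}\alpha_{i_j}.
\end{equation}
The letter $z$ denotes a linear form on this module, with values in $\mathbb Q(v)$. The coordinate form at $\alpha_k$ is denoted $z_k$.
\end{definition}

The Dynkin diagram is a tree, so there is a diagonal matrix of signs that takes opposite values on adjacent nodes. At $v=1$ it conjugates each $S_i$ into $s_i$, and $(|a_{il}|)$ into the Cartan matrix. In particular the matrix $([\,|a_{il}|\,]_i)$ is nonsingular. Thus for each $z$ there is a unique vector $e_z\in V$ of weight $0$ with $F_le_z=z(\alpha_l)e_{\alpha_l}$ for all $l$.

\begin{proposition}\label{act}
If $\gamma\in\Phi^+$ and $\mu,\mu+\gamma\in\Phi$, then
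$$
F_\gamma e_\mu=N(\gamma,\mu)\,e_{\mu+\gamma}.
$$
Moreover, $F_\gamma e_z=z(c_\gamma)\,e_\gamma$ for all $\gamma\in\Phi^+$.
\end{proposition}

\begin{proof}
Let $\gamma=\beta_j$, $w=w_{j-1}$, $i=i_j$, and $T=T_{i_1}\cdots T_{i_{j-1}}$. Then $F_\gamma$ acts on $V$ as $TF_iT^{-1}$.

By (\ref{adj}), each $e_\mu$ equals $F_l^{(b)}x$, where $b=b_l(\mu)$ and $x=e_{\mu-b\alpha_l}$ is killed by $E_l$. Hence (\ref{rk1}) gives
$$
T_le_\mu=(-1)^{a_l(\mu)}v_l^{\,a_l(\mu)(b_l(\mu)+1)}e_{s_l\mu}.
$$
Since $w_m\alpha_{i_m}=-\beta_m$, the $\alpha_{i_m}$-string through $w_m^{-1}\mu$ corresponds to the $\beta_m$-string through $\mu$, with $a$ and $b$ interchanged. So $T_{i_m}$ sends $e_{w_m^{-1}\mu}$ to $e_{w_{m-1}^{-1}\mu}$ multiplied by the factor of $\eta_\gamma(\mu)$ with $\delta=\beta_m$. It follows that
\begin{equation}\label{Te}
Te_{w^{-1}\mu}=\eta_\gamma(\mu)\,e_\mu .
\end{equation}
As $b_i(w^{-1}\mu)=b_\gamma(\mu)$, the first formula follows from (\ref{adj}) and (\ref{Te}).

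By (\ref{rk1}), $T_l$ fixes the vectors of weight $0$ that are killed by $F_l$, and $T_lt_l=-v_l^2t_l$. Since $F_lt_l=[2]_le_{\alpha_l}$, we get
$$
T_l^{-1}e_z=e_z-v_l^{-1}z(\alpha_l)\,t_l=e_{z\circ S_l};
$$
the second equality is checked by applying each $F_m$. Therefore
$$
F_\gamma e_z=z(S_{i_1}\cdots S_{i_{j-1}}\alpha_i)\,Te_{\alpha_i},
$$
and $Te_{\alpha_i}=\eta_\gamma(\gamma)e_\gamma$ by (\ref{Te}).
\end{proof}

\begin{lemma}\label{cor}
For each $\gamma\in\Phi^+$ there is an $\mathcal A$-valued form $z$ with $z(c_\gamma)=1$. The coordinate $z_k(c_\gamma)$ is nonzero if and only if $\alpha_k\le\gamma$.
\end{lemma}

\begin{proof}
We have $\det S_i=-v_i^{-2}$. So $c_\gamma$ is the image of a basis vector under an automorphism of $\bigoplus\mathcal A\alpha_l$, which proves the first claim. At $v=1$ the coordinates of $c_\gamma$ are those of $\gamma$ up to sign, so $z_k(c_\gamma)\ne0$ if $\alpha_k\le\gamma$. Otherwise $F_\gamma$ is a polynomial in the $F_l$ with $l\ne k$, and these kill $e_{z_k}$.
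\end{proof}

\begin{definition}
Let $\mu\in\Phi^+\cup\{0\}$. A \emph{chain from $\mu$ to $\nu$} is a nonempty sequence $\Gamma=(\gamma_1,\ldots,\gamma_r)$ of positive roots, its \emph{steps}, such that the \emph{vertices}
$$
\mu_a=\mu+\gamma_1+\cdots+\gamma_a,\qquad 1\le a\le r,
$$
are roots and $\mu_r=\nu$. The vertices with $a<r$ are \emph{inner}. A \emph{run} is a maximal block $\gamma,\ldots,\gamma$ of equal consecutive steps. With $\mu_0=\mu$ and $N(\gamma,0)=z(c_\gamma)$, the \emph{weight} of $\Gamma$ is
\begin{equation}\label{om}
\omega(\Gamma)=\prod_{a=1}^rN(\gamma_a,\mu_{a-1})\Big/\prod_{\rm runs}\{m\}_\gamma!,
\end{equation}
where $m$ is the length of the run. The weight depends on $z$ only if $\mu=0$.
\end{definition}

A run that starts at $0$ has length $1$. A run that starts at a root $\rho$ has length $m\le3$, because it lies in a root string. Its contribution to (\ref{om}) is $\pm v^s$ times the Gaussian binomial $[b+m]_\gamma!/([b]_\gamma!\,[m]_\gamma!)$, where $b=b_\gamma(\rho)$. Thus $\omega(\Gamma)\in\mathcal A$ whenever $z$ is $\mathcal A$-valued.

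\section{Coproduct formula for root vectors}

Fix $\beta=\beta_j$, and order the other positive roots by
$$
\beta_{j+1}\lhd\cdots\lhd\beta_L\lhd\beta_1\lhd\cdots\lhd\beta_{j-1}.
$$
As in the introduction, $\widehat X_\gamma=X_\gamma^{(1)}$ for $\gamma\prec\beta$ and $\widehat X_\gamma=X_\gamma^{(2)}$ for $\gamma\succ\beta$.

\begin{definition}
Let $\Gamma$ be a chain from $0$ to $\beta$ with $r\ge2$ steps. An inner vertex $\mu_a$ is \emph{low} if $\mu_a\prec\beta$. The chain is \emph{admissible} if, for every $a<r$ with $\gamma_a\ne\gamma_{a+1}$,
$$
\mu_a\hbox{ is low}\iff\gamma_{a+1}\lhd\gamma_a .
$$
Consider a run of $m$ steps $\gamma$, and let $s$ be the number of low vertices among the $m-1$ vertices between its steps. Put $\kappa=v_\gamma^{s(s+1)}$, with one exception: $\kappa=v_\gamma^2\{2\}_\gamma$ if $(m,s)=(3,1)$. Finally, if $\lambda$ is the number of all low vertices of $\Gamma$, put
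$$
\tau(\Gamma)=(-1)^{\lambda}\,\omega(\Gamma)\prod_{\rm runs}\kappa .
$$
\end{definition}

\begin{theorem}\label{main}
For every $\Phi$, every convex order, every $\beta\in\Phi^+$ and every linear form $z$,
\begin{equation}\label{co}
z(c_\beta)\bigl(\Delta(X_\beta)-X_\beta\otimes1-K_\beta\otimes X_\beta\bigr)
=\sum_\Gamma\tau(\Gamma)\,\widehat X_{\gamma_r}\cdots\widehat X_{\gamma_1},
\end{equation}
where the sum is over the admissible chains from $0$ to $\beta$.
\end{theorem}

By Lemma \ref{cor}, one may take $z=z_k$ for any $\alpha_k\le\beta$, or choose $z$ so that $z(c_\beta)=1$.

\begin{proof}
a). \emph{A Gauss decomposition.} Let $h=h_j$. Denote by $R_-$, $R_0$, $R_+$ the sets of elements of $R$ supported in the degrees where $h$ is negative, zero, positive, respectively. Let $P_-$, $P_0$ be the projections onto the first two.

Write (\ref{th}) as $\Theta=\Theta_+\Theta_\beta\Theta_-$, where $\Theta_+$ collects the roots $\gamma\succ\beta$ and $\Theta_-$ the roots $\gamma\prec\beta$. Then (\ref{frt}) reads
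$$
\Theta_+^\Delta\Theta_\beta^\Delta\Theta_-^\Delta
=\Theta_+^{(1)}\Theta_\beta^{(1)}\,M\,\Theta_\beta^{(2)}\Theta_-^{(2)},\qquad M=\Theta_-^{(1)}\Theta_+^{(2)} .
$$
Hence $M=G_+DG_-$, where
\begin{align*}
G_+&=(\Theta_\beta^{(1)})^{-1}(\Theta_+^{(1)})^{-1}\,\Theta_+^\Delta\,\Theta_\beta^{(1)},\\
D&=(\Theta_\beta^{(1)})^{-1}\,\Theta_\beta^\Delta\,(\Theta_\beta^{(2)})^{-1},\\
G_-&=\Theta_\beta^{(2)}\,\Theta_-^\Delta\,(\Theta_-^{(2)})^{-1}(\Theta_\beta^{(2)})^{-1}.
\end{align*}
The sets $1+R_\pm$ are groups, and they are normalized by the units of $R_0$. By (\ref{sep}) we have $G_\pm\in1+R_\pm$ and $D\in R_0$. The component of $D$ of degree $\beta$ is
\begin{equation}\label{Db}
D_\beta=F_\beta\otimes\bigl(\Delta(X_\beta)-X_\beta\otimes1-K_\beta\otimes X_\beta\bigr).
\end{equation}

b). \emph{Solving for $D$.} Put $Y=G_-^{-1}\in1+R_-$. Then $MY=G_+D\in D+R_+$. Applying $P_-$ and $P_0$ to $MY=Y+(M-1)Y$, we find
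$$
Y=1-P_-\bigl((M-1)Y\bigr),\qquad D=1+P_0\bigl((M-1)Y\bigr).
$$
Since $M-1$ has no component of degree $0$, iteration of the first equation terminates in each degree. We obtain
\begin{equation}\label{wh}
D_\beta=\sum(-1)^{l-1}M_{\nu_l}\cdots M_{\nu_1}.
\end{equation}
The sum is over all $l\ge1$ and all decompositions $\beta=\nu_1+\cdots+\nu_l$ into nonzero degrees such that $h(\nu_1+\cdots+\nu_a)<0$ for $a<l$.

By (\ref{th}) and the definition of $\lhd$,
\begin{equation}\label{M}
M-1=\sum_{\gamma_1\unlhd\cdots\unlhd\gamma_r}
\frac{F_{\gamma_r}\cdots F_{\gamma_1}\otimes\widehat X_{\gamma_r}\cdots\widehat X_{\gamma_1}}{\prod_{\rm runs}\{m\}_\gamma!},
\end{equation}
where the sequences are nonempty and all $\gamma_a\ne\beta$.

c). \emph{Evaluation on $V$.} Substitute (\ref{M}) into (\ref{wh}), apply the first tensor factor to $e_z$, and take the coefficient of $e_\beta$. By (\ref{Db}) and Proposition \ref{act}, the left side becomes that of (\ref{co}).

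On the right we have sequences $(\gamma_1,\ldots,\gamma_r)$ with sum $\beta$ and $r\ge2$, cut into $\unlhd$-nondecreasing blocks. The nonzero weights of $V$ are roots, so only chains from $0$ to $\beta$ survive. By (\ref{sep}), a cut is allowed exactly at the low vertices. Hence a chain $\Gamma$ contributes $\widehat X_{\gamma_r}\cdots\widehat X_{\gamma_1}$ with the coefficient
\begin{equation}\label{cut}
\prod_{a=1}^rN(\gamma_a,\mu_{a-1})\cdot\sum_C(-1)^{|C|}\prod_{\rm pieces}\frac1{\{m'\}_\gamma!}.
\end{equation}
Here $C$ runs through the sets of low vertices that contain every $\mu_a$ with $\gamma_{a+1}\lhd\gamma_a$. The pieces, of lengths $m'$, are the parts into which $C$ cuts the runs.

d). \emph{Cancellation.} The sum over $C$ is a product of one factor for each vertex between two runs and one factor for each run.

Let $\mu_a$ lie between two runs. Its membership in $C$ does not affect the pieces. If $\gamma_{a+1}\lhd\gamma_a$, the cut is compulsory, so the factor is $-1$ for a low vertex and $0$ otherwise. If $\gamma_a\lhd\gamma_{a+1}$, the factor is $1-1=0$ for a low vertex and $1$ otherwise. Thus only admissible chains remain, and each low vertex between runs gives the factor $-1$.

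Consider a run of $m\le3$ steps $\gamma$ with $s$ low vertices between its steps. If $s=0$, its factor is $1/\{m\}_\gamma!$. Put $t=v_\gamma^2$ and omit the subscript $\gamma$. The factors in the other cases are
\begin{align*}
(m,s)=(2,1):&\qquad \frac1{\{2\}!}-1=-\frac{t}{\{2\}!},\\
(m,s)=(3,1):&\qquad \frac1{\{3\}!}-\frac1{\{2\}!}=-\frac{t(1+t)}{\{3\}!},\\
(m,s)=(3,2):&\qquad \frac1{\{3\}!}-\frac2{\{2\}!}+1=\frac{t^3}{\{3\}!}.
\end{align*}
In every case the factor is $(-1)^s\kappa/\{m\}_\gamma!$. Hence (\ref{cut}) equals $\tau(\Gamma)$ if $\Gamma$ is admissible, and it is zero otherwise.
\end{proof}

{\bf Remark 1.} In types $A$, $D$, $E$ all runs have length $1$. Writing $x_+=\max(x,0)$, we then have $\tau(\Gamma)=(-1)^\lambda(-v)^{f}z(c_{\gamma_1})$, where
$$
f=\sum_{a=2}^r\ \sum_{\delta\prec\gamma_a}\bigl((\mu_a,\delta)_+-(\mu_{a-1},\delta)_+\bigr).
$$

{\bf Remark 2.} Let $\Phi$ be of type $D_4$, with central simple root $\alpha_0$ and reduced decomposition $(s_0s_1s_2s_3)^3$. For $i=1,2,3$ put $\delta=\theta-\alpha_0$ and $\delta_i=\delta-\alpha_i$. The order has the form
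$$
\alpha_0\prec\alpha_0+\alpha_i\prec\theta\prec\delta_i\prec\delta\prec\alpha_i .
$$
Take $\beta=\theta$ and $z=z_0$. Then $z(c_\theta)=2v^2$ and $z(c_{\alpha_0})=z(c_{\delta_i})=z(c_\delta)=1$. The terms of (\ref{co}) with left factor $X_{\alpha_0}K_\delta$ come from the chains
$$
(\delta,\alpha_0),\qquad(\delta_i,\alpha_i,\alpha_0),\qquad(\alpha_0,\delta),\qquad(\alpha_0,\alpha_i,\delta_i).
$$
The corresponding values of $\tau$ are $1$, $1$, $v^3$, $v^2$. Since $K_\delta X_{\alpha_0}=v^{-1}X_{\alpha_0}K_\delta$, the right factor that accompanies $X_{\alpha_0}K_\delta$ in $\Delta(X_\theta)$ is
$$
\frac1{2v^2}\Bigl((1+v^2)X_\delta+\sum_i\bigl(X_{\alpha_i}X_{\delta_i}+vX_{\delta_i}X_{\alpha_i}\bigr)\Bigr)
=(2v^{-2}-1)X_\delta+v^{-2}\sum_iX_{\alpha_i}X_{\delta_i}.
$$
Here we used $X_{\delta_i}X_{\alpha_i}-v^{-1}X_{\alpha_i}X_{\delta_i}=(v^{-1}-v)X_\delta$. The zeros of $2v^{-2}-1$ are not roots of unity. So for a general order the coefficients in the ordered basis are not products of $q$-integers, factors $q^s-1$ and units. Up to a unit, this coefficient is Ringel's Hall polynomial $T-2$ at $T=v^2$; see \cite{Rin}.

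\section{PBW generators and shuffle representation}

The next lemma extends to all convex orders the replacement argument used for Lyndon--Shirshov words in \cite[Section 4]{Kh15}.

\begin{lemma}\label{pbw}
For each $\beta\in\Phi^+$, let $Y_\beta\in U^+$ be homogeneous of degree $\beta$. Suppose that $X_\beta$ has a nonzero coefficient in the expansion of $Y_\beta$ in ordered monomials. Then the $Y_\beta$ form a set of PBW generators.
\end{lemma}

\begin{proof}
Let $J_j$ be the span of the ordered monomials that contain some $X_{\beta_l}$ with $l>j$. The ordered monomials in these $X_{\beta_l}$ span a subalgebra, so $J_j=\sum_{l>j}X_{\beta_l}U^+$ is a right ideal. By (P2), $X_{\beta_j}X_{\beta_l}\in J_j$ for $l>j$. Hence $X_{\beta_j}J_j\subseteq J_j$, and $X_{\beta_j}$ acts on $U^+/J_j$ by left multiplication.

The ordered monomials in $X_{\beta_1},\ldots,X_{\beta_j}$ are a basis of $U^+/J_j$. Thus $U^+/J_j$ is a free graded module over the polynomial ring in $X_{\beta_j}$, and its reduction modulo $X_{\beta_j}$ is $U^+/J_{j-1}$.

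By (\ref{sep}), every ordered monomial of degree $\beta_j$ other than $X_{\beta_j}$ lies in $J_j$. So $Y_{\beta_j}$ acts on $U^+/J_j$ as a nonzero multiple of $X_{\beta_j}$.

We claim that the ordered monomials in $Y_{\beta_1},\ldots,Y_{\beta_j}$ are a basis of $U^+/J_j$. This is clear for $j=0$. If it holds for $j-1$, then the ordered monomials in $Y_{\beta_1},\ldots,Y_{\beta_{j-1}}$ are homogeneous lifts of a basis of the reduction. They are therefore a basis of $U^+/J_j$ over the polynomial ring, which gives the claim for $j$. Finally, $J_L=0$.
\end{proof}

\begin{definition}
For positive roots $\mu<\nu$, put
\begin{equation}\label{u}
u(\nu,\mu)=\sum_\Gamma\omega(\Gamma)\,X_{\gamma_r}\cdots X_{\gamma_1},
\end{equation}
where the sum is over the chains from $\mu$ to $\nu$ with $\gamma_1\preceq\cdots\preceq\gamma_r$. Let $u_z(\nu)$ be the same sum for $\mu=0$. Denote by $k(\beta)$ the least $k$ with $\alpha_k\le\beta$, and put $u_\beta=u_{z_k}(\beta)$, where $k=k(\beta)$.
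\end{definition}

Distinct chains in (\ref{u}) give distinct ordered monomials, so no cancellation occurs. By (\ref{th}) and Proposition \ref{act}, for $\mu\in\Phi^+$,
\begin{equation}\label{mat}
\begin{aligned}
\Theta(e_\mu\otimes1)&=e_\mu\otimes1+\sum_{\nu>\mu}e_\nu\otimes u(\nu,\mu),\\
\Theta(e_z\otimes1)&=e_z\otimes1+\sum_{\nu\in\Phi^+}e_\nu\otimes u_z(\nu).
\end{aligned}
\end{equation}
In particular, these elements do not depend on the convex order.

\begin{proposition}\label{gen}
The $u_\beta$ form a set of PBW generators. So do the $u_z(\beta)$, provided that $z(c_\beta)\ne0$ for all $\beta\in\Phi^+$.
\end{proposition}

\begin{proof}
The coefficient of $X_\beta$ in $u_z(\beta)$ is $z(c_\beta)$. Apply Lemmas \ref{cor} and \ref{pbw}.
\end{proof}

Put $x_i=X_{\alpha_i}$. The shuffle representation \cite[Section 2.4]{Kh15} sends $x\in U^+$ to the combination of comonomials $\sum(F_{j_r}\cdots F_{j_1},x)\,(x_{j_r}\cdots x_{j_1})$.

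\begin{proposition}\label{shu}
In the shuffle representation,
$$
u(\nu,\mu)=\sum\ \prod_{a=1}^r[b_{j_a}(\mu_{a-1})+1]_{j_a}\cdot(x_{j_r}\cdots x_{j_1}),
$$
where the sum is over all chains $(\alpha_{j_1},\ldots,\alpha_{j_r})$ of simple roots from $\mu$ to $\nu$. The same holds for $u_z(\nu)$, with $\mu=0$ and with $z(\alpha_{j_1})$ as the first factor.
\end{proposition}

\begin{proof}
By (\ref{mat}), $(y,u(\nu,\mu))$ is the coefficient of $e_\nu$ in $ye_\mu$, and $(y,u_z(\nu))$ is its coefficient in $ye_z$. Now use (\ref{adj}).
\end{proof}

\section{Coproduct formula for the generators $u_\beta$}

\begin{theorem}\label{lin}
For every $\Phi$, every $z$ and every $\beta\in\Phi^+$,
\begin{equation}\label{l1}
\Delta(u_z(\beta))=u_z(\beta)\otimes1+K_\beta\otimes u_z(\beta)+\sum_{\mu\in\Phi^+,\ \mu<\beta}u(\beta,\mu)K_\mu\otimes u_z(\mu).
\end{equation}
For every numbering of the simple roots,
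\begin{equation}\label{l2}
\Delta(u_\beta)=u_\beta\otimes1+K_\beta\otimes u_\beta+\sum_{\mu<\beta,\ k(\mu)=k(\beta)}u(\beta,\mu)K_\mu\otimes u_\mu .
\end{equation}
Thus each set of PBW generators from Proposition $\ref{gen}$ spans, together with $1$, a left coideal of $H$.
\end{theorem}

\begin{proof}
Apply both sides of (\ref{frt}) to $e_z\otimes1\otimes1$. By (\ref{mat}), $\Theta^{(2)}$ sends this vector to
$$
e_z\otimes1\otimes1+\sum_\mu e_\mu\otimes K_\mu\otimes u_z(\mu).
$$
Applying $\Theta^{(1)}$ and comparing the coefficients of $e_\beta$, we get (\ref{l1}).

Now let $z=z_k$ with $k=k(\beta)$. By Lemma \ref{cor}, $u_z(\mu)=0$ unless $\alpha_k\le\mu$. If $\alpha_k\le\mu<\beta$, then $k(\mu)=k$ and $u_z(\mu)=u_\mu$. This gives (\ref{l2}).
\end{proof}

\begin{proposition}\label{one}
The numbering of the simple roots and the convex order can be chosen so that $u_\beta=\pm v^sX_\beta$, with $s=s(\beta)\in\mathbb Z$, for all $\beta$ with one exception. The exception is $\beta=\theta$ in types $G_2$, $F_4$, $E_8$, where
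$$
u_\theta=z_1(c_\theta)X_\theta+\sum_{\gamma\prec\delta,\ \gamma+\delta=\theta}z_1(c_\gamma)N(\delta,\gamma)\,X_\delta X_\gamma .
$$
With this choice, formulas $(\ref{u})$ and $(\ref{l2})$ expand $\Delta(u_\beta)$ in the PBW basis defined by the $u_\gamma$ themselves. Every coefficient is a unit of $\mathcal A$ times a product of Gaussian binomials.
\end{proposition}

\begin{proof}
In types $G_2$, $F_4$, $E_8$, let $\alpha_1$ be the simple root not orthogonal to $\theta$. Its coefficient in a root $\beta$ is $2(\beta,\theta)/(\theta,\theta)$, which is at most $1$ unless $\beta=\theta$. Deleting $\alpha_1$ leaves $A_1$, $C_3$, $E_7$, respectively.

Every other connected diagram has a node with coefficient $1$ in the highest root, and it has no subdiagram of type $G_2$, $F_4$, $E_8$. We delete such nodes one at a time, as in \cite{CHP}, and number them in the order of deletion. Then $\alpha_{k(\beta)}$ has coefficient $1$ in each nonexceptional $\beta$.

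Choose the reduced decomposition so that, for each $k$, it begins with a decomposition of the longest element of $\langle s_k,\ldots,s_n\rangle$. Then $k(\gamma)>k(\delta)$ implies $\gamma\prec\delta$.

Let $k=k(\beta)$, and consider a chain $\gamma_1\preceq\cdots\preceq\gamma_r$ that contributes to $u_\beta$. We have $k(\gamma_1)=k$ by Lemma \ref{cor}. Hence $k(\gamma_a)=k$ for all $a$, and $r$ is at most the coefficient of $\alpha_k$ in $\beta$. This proves the formula for $u_\theta$. It also shows that $u_\beta=z_k(c_\beta)X_\beta$ for nonexceptional $\beta$.

It remains to see that $z_k(c_\beta)$ is then a unit. If $\beta\ne\alpha_k$, then $\beta-\alpha_l\ge\alpha_k$ is a root for some $l\ne k$, because the covering relations of the root poset are given by simple roots. Passing to the bottom of the $\alpha_l$-string and using induction and (\ref{adj}), we find a product $y$ of divided powers of the $F_l$ with $ye_{z_k}=e_\beta$. Hence $1=(y,u_\beta)=z_k(c_\beta)(y,X_\beta)$, and $(y,X_\beta)\in\mathcal A$ by (P3).

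Finally, $u(\beta,\mu)$ has degree less than $\theta$, so it does not involve $X_\theta$.
\end{proof}

{\bf Remark 3.} Number the simple roots of $C_n$ as in \cite{Kh15}. The roots with $k(\beta)=k$ then form a single chain with steps $\alpha_k,\ldots,\alpha_n,\ldots,\alpha_k$. By Proposition \ref{shu}, every $u_\beta$ and every left factor in (\ref{l2}) is a multiple of one comonomial. By \cite[Proposition 4.2]{Kh15}, these are proportional to the elements $v[k,m]$ and $v[i+1,m]$ of that paper. In type $D_n$ there are at most two chains of simple roots, and they give the comonomials of \cite[Proposition 8.1]{Kh15}. So Theorems 5.1 and 9.1 of \cite{Kh15}, for the PBW generators, are (\ref{l2}) in another normalization. In type $G_2$, with $\alpha_1$ long, $u_\theta$ is proportional to the comonomial $(x_1x_2^3x_1)$, which gives the modified generator of \cite{KV}.

\section{Arbitrary parameters}

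Let ${\bf k}$ be a field. Let $G$ be an Abelian group with elements $g_i$ and characters $\chi^i$ such that the numbers $p_{ij}=\chi^i(g_j)$ satisfy
$$
p_{ii}=q^{d_i},\qquad p_{ij}p_{ji}=q^{d_ia_{ij}},\qquad q\in{\bf k}^*.
$$
The symbols $g_\nu$, $\chi^\nu$, $p(\mu,\nu)$ are defined by multiplicativity. Extending ${\bf k}$ if necessary, choose $\epsilon$ with $\epsilon^{-2}=q$. Define a bicharacter $\sigma$ of the root lattice by $\sigma(\alpha_i,\alpha_j)=p_{ij}\epsilon^{(\alpha_i,\alpha_j)}$ for $i<j$, and $\sigma(\alpha_i,\alpha_j)=1$ for $i\ge j$. Then
\begin{equation}\label{sig}
p(\mu,\nu)=\epsilon^{-(\mu,\nu)}\sigma(\mu,\nu)\sigma(\nu,\mu)^{-1}.
\end{equation}

Specialize the algebra $A$ of (P3) at $v=\epsilon$, and give it the product $x*y=\sigma(x,y)xy$; a homogeneous element inside $\sigma$, $p$, $g$, $\chi$ stands for its degree. Let $H_p$ be the skew group algebra of $G$ over this algebra, with $xg=\chi^x(g)gx$. It is a Hopf algebra with
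$$
\Delta(x)=\sum\sigma(x',x'')^{-1}x'g_{x''}\otimes x''.
$$
This is the usual cocycle twist; see \cite{AS}.

\begin{theorem}\label{par}
For every $q\in{\bf k}^*$, formulas $(\ref{co})$, $(\ref{l1})$ and $(\ref{l2})$ hold in $H_p$ for all ${\bf k}$-valued $z$, after the substitutions
$$
v\leftarrow\epsilon,\qquad K_\nu\leftarrow g_\nu,\qquad N(\gamma,\mu)\leftarrow\sigma(\gamma,\mu)^{-1}N(\gamma,\mu),
$$
the weights being first written as Laurent polynomials in $v$. For each $\beta$ there is a form $z$ with $z(c_\beta)=1$. If ${\bf k}$ has more than $L$ elements, then for some $z$ the $u_z(\beta)$ are PBW generators of $H_p$ over ${\bf k}[G]$, and together with $1$ they span a left coideal.
\end{theorem}

\begin{proof}
For $z=z_k$ all coefficients lie in $\mathcal A$, and $A$ is a free $\mathcal A$-module. So the formulas survive the specialization $v=\epsilon$. They are linear in $z$, and this settles the case $\sigma=1$.

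In general, twist by $\sigma$ the algebra spanned by the elements $x^{(1)}y^{(2)}$, graded by total degree. By (\ref{sig}), in the twisted algebra
$$
y^{(2)}*x^{(1)}=p(x,y)^{-1}\,x^{(1)}*y^{(2)} .
$$
The elements $g_y\otimes y$ and $x\otimes1$ of $H_p\otimes H_p$ obey the same relation. Hence $x^{(1)}*y^{(2)}\mapsto xg_y\otimes y$ is an algebra map, and it carries the untwisted coproduct to that of $H_p$. For a chain from $0$,
$$
\widehat X_{\gamma_r}\cdots\widehat X_{\gamma_1}
=\prod_a\sigma(\gamma_a,\mu_{a-1})^{-1}\cdot\widehat X_{\gamma_r}*\cdots*\widehat X_{\gamma_1},
$$
which proves (\ref{co}).

The same computation shows that the substitution leaves the vector $u_z(\beta)$ unchanged and multiplies $u(\beta,\mu)$ by $\sigma(\beta-\mu,\mu)^{-1}$. This is precisely the factor in the twisted coproduct, so (\ref{l1}) and (\ref{l2}) follow.

By Lemma \ref{cor}, no vector $c_\beta$ vanishes at $v=\epsilon$. If ${\bf k}$ has more than $L$ elements, the $L$ hyperplanes $z(c_\beta)=0$ do not cover ${\bf k}^n$. The proof of Lemma \ref{pbw} uses only the ordered basis, (P2) and (\ref{sep}). All three persist under specialization and twisting, so the lemma applies to any $z$ outside those hyperplanes.
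\end{proof}

{\bf Remark 4.} In \cite{Kh15}, $U_q^+(\mathfrak g)$ is defined by the Serre relations in skew brackets. Twisting multiplies a skew bracket by a scalar, so the $x_i$ satisfy these relations, and there is a Hopf algebra map $U_q^+(\mathfrak g)\to H_p$.

Suppose that $q^s\ne1$ for $1\le s\le\max d_i$. Then the formulas for $T_i$ and for $[E_i,F_i]$ have no pole at $v=\epsilon$. By the triangular decomposition, each $X_\beta$ is a polynomial in the $x_i$, so the map is onto. Comparing graded dimensions, we see that it is bijective whenever $U_q^+(\mathfrak g)$ has PBW generators whose degrees are the positive roots. This holds if $q$ is not a root of unity \cite[8.24]{Jan}. For $q\neq1$ it also holds under the hypotheses of \cite[Propositions 4.1, 7.1]{Kh15}.

\end{document}
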